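```latex
\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cx}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
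\newcommand{\cle}{$\mathrm{CLE}_{\kappa'}$}
\newcommand{\ddbl}{d_{\mathrm{dbl}}}
\newcommand{\dsle}{d_{\mathrm{SLE}}}
\newcommand{\dcle}{d_{\mathrm{CLE}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Capa}{Cap}

\title[Brownian motion in non-simple CLE gaskets]{A shorter proof of the existence and uniqueness of the Brownian motion in non-simple conformal loop ensemble gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Yuan proved that for $\kappa'\in(4,8)$ the \cle{} gasket carries, up to a constant, exactly one resistance form that is locally determined, translation invariant and scale covariant, and hence a canonical Brownian motion. We give a shorter proof, starting from the same tightness and resampling theorems of Ambrosio, Miller and Yuan. Existence comes from electrical networks that are read off from the two-connected pieces of the gasket, with no auxiliary metric or measure. For uniqueness we show that any two candidates are proportional up to a universal factor, and we apply this to a difference of two candidates.
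\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\setlength{\parskip}{0.18cm}

\section{Introduction}

\subsection{Overview}

For $\kappa'\in(4,8)$ the loops of the conformal loop ensemble \cle{} \cite{She09} touch themselves and each other. Their gasket is the conjectural scaling limit of a critical cluster. Miller and Yuan \cite{MY25a} constructed a canonical diffusion on it by proving the existence and uniqueness of its resistance form. For $\kappa'=6$ this diffusion is the scaling limit of the random walk on critical percolation on the triangular lattice \cite{DMMY26}.

We give a new proof of the theorem of Miller and Yuan. Like theirs, it produces a ``weak'' form as a subsequential limit, proves that weak forms are unique, and deduces the remaining properties from uniqueness. Each of the three main steps is replaced by a simpler one.

\begin{enumerate}[1.]
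\item \emph{Approximation.} The networks in \cite{MY25a} are cable graphs built from the geodesic \cle{} metric and a Poisson sample of the gasket measure. Dead ends affect their resistances, and as a result parts of the proof of the tightness theorem have to be adapted. We replace certain small two-connected pieces of the gasket by stars of unit resistors and short-circuit everything else. Dead ends then have no effect, and the tightness theorem applies as it stands.
\item \emph{Bi-Lipschitz equivalence.} In \cite{MY25a} a function of finite energy is rebuilt by an induction over a cover with controlled overlaps. We take a minimum of cutoff functions, and Vitali's lemma deals with the overlaps. The two forms need not have comparable scaling factors, so no separate argument for the exponent is needed.
\item \emph{Equality of the constants.} In \cite{MY25a} this is proved by finding shortcuts between touching loops near every point. In our comparison the ratio of the two constants is universal. Equality then follows in a few lines by comparing $\CE$ with $\CE'-c\CE$.
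\end{enumerate}

\subsection{Main results}

Fix $\kappa'\in(4,8)$ and put
\[
\ddbl=2-\frac{(12-\kappa')(4+\kappa')}{8\kappa'},\qquad \dsle=1+\frac2{\kappa'},\qquad \dcle=1+\frac2{\kappa'}+\frac{3\kappa'}{32}.
\]
Let $\Gamma_\D$ be a nested \cle{} in the unit disc, $\CL$ its outermost loop around $0$, and $C$ the inside of $\CL$. Let $\Gamma_C$ consist of the outermost loops inside $\CL$, and let $\Gamma=\{\CL\}\cup\Gamma_C$. For points of $C$ that are neither on nor inside a loop of $\Gamma_C$, let $d(x,y)$ be the infimal Euclidean diameter of a path in $\ol C$ from $x$ to $y$ that crosses no loop of $\Gamma$. The \emph{gasket} $X$ is the completion of this metric space. It comes with a continuous map to the plane, which is not injective.

A \emph{region} is a union $V$ of components of $C\setminus(\CL_1\cup\dots\cup\CL_n)$ lying outside the loops $\CL_1,\dots,\CL_n\in\Gamma_C$, such that its closure $\ol V$ in the sense of prime ends is simply connected. Put $X_V=\ol V\cap X$. A \emph{partition} is a finite family of disjoint regions $V_i$ with $\bigcup_iX_{V_i}=X$. For an open set $O\subseteq\Cx$, let $X|_O$ be the part of $X$ over $O$, with its embedding, its path metric and the loops contained in $O$. We say that $V$ is a region in $O$ if $\ol V\subseteq O$. The two definitions below are those of \cite{MY25a}.

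\begin{definition}\label{def:form}
A resistance form $(\CE,\CF)$ on $X$ is a \emph{\cle{} resistance form} if there are resistance forms $(\CE^V,\CF^V)$ on the spaces $X_V$ such that the following hold.
\begin{enumerate}[I.]
\item $\CE$ is local and regular, and its resistance metric induces the topology of $X$.
\item For every partition $(V_i)$, a function $f$ is in $\CF$ if and only if its restrictions are in the spaces $\CF^{V_i}$, and then $\CE(f)=\sum_i\CE^{V_i}(f)$.
\item Let $V\subseteq V'$, and let $f$ be continuous on $X_{V'}$ and constant on each component of $X_{V'}\setminus X_V$. Then $f\in\CF^{V'}$ if and only if $f|_{X_V}\in\CF^V$, and the two energies agree.
\item For $U$ open and simply connected, the forms $\CE^V$ of the regions in $U$ are a measurable function of $X|_U$.
\item The functions in IV commute with translations.
\item For some $\alpha>0$, they satisfy $\CE^{\lambda V}(f(\cdot/\lambda))=\lambda^{-\alpha}\CE^V(f)$ under dilation by any $\lambda>0$.
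\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:form}
There is a \cle{} resistance form, and it is unique up to a deterministic factor. Its exponent $\alpha$ depends only on $\kappa'$ and lies in $[\ddbl,\dsle]$.
\end{theorem}

Let $\mu$ be the gasket measure \cite{MS22,MY26}. It is finite and has full support. It is locally determined and translation invariant, and it scales with exponent $\dcle$.

\begin{definition}\label{def:bm}
A \emph{\cle{} Brownian motion} is a $\mu$-symmetric diffusion $\mathbf B$ on $X$ with infinite lifetime and the following properties. Its Dirichlet form is a resistance form whose metric induces the topology of $X$. For $U$ open and simply connected, the law of $\mathbf B$ killed on leaving $U$ is a measurable function of $X|_U$. These functions commute with translations and, for some $\alpha>0$, with the dilations $\mathbf B\mapsto\lambda\mathbf B(\lambda^{-\dcle-\alpha}\,\cdot)$.
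\end{definition}

\begin{theorem}\label{thm:bm}
There is a \cle{} Brownian motion, and it is unique up to a deterministic linear time change. Its Dirichlet form is a \cle{} resistance form.
\end{theorem}

\subsection{Related work}

\subsubsection*{The original proof}
Both theorems are due to Miller and Yuan \cite{MY25a}, and we use no statement proved in that paper. We do rely, as they do, on the tightness results of \cite{AMY25a} and on the theory of multichordal CLE in \cite{AMY25b}, and we do not simplify these. What we need from them is stated in Section~\ref{sec:prelim}, with the numbering under which it is invoked in \cite{MY25a}. We do not revisit the extensions in \cite{MY25a} to other clusters, or the failure of conformal invariance.

Several ideas are taken from \cite{MY25a}: the use of weak forms, the filtration in Section~\ref{sec:scales}, the lower bound obtained by placing many contact points in series, and the comparison of two forms on a cover by good balls. The overall strategy goes back to the uniqueness proofs for the Liouville quantum gravity metric \cite{GM21} and the geodesic \cle{} metric \cite{MY25b}.

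\subsubsection*{Analysis on fractals}
Deducing uniqueness from a universal comparison by subtracting one form from another is the method of Barlow, Bass, Kumagai and Teplyaev for Sierpi\'nski carpets \cite{BBKT10}. Working at the doubling scales of an arbitrary measure is a standard device in non-doubling harmonic analysis \cite{Tol14}.

\subsection{Outline}

Section~\ref{sec:prelim} collects the inputs and three lemmas on local forms. In Section~\ref{sec:weak} we define and construct weak forms. Section~\ref{sec:bilip} contains the comparison. We prove Theorem~\ref{thm:form} in Section~\ref{sec:unique} and Theorem~\ref{thm:bm} in Section~\ref{sec:bm}.

\subsection*{Notation}
Topological notions on $X$ refer to $d$. Discs $B(z,r)$, annuli $A(z,r_1,r_2)$ and diameters are Euclidean, and we pull them back to $X$ without comment. An \emph{arc} is an injective path. We write $\CE(f)$ for $\CE(f,f)$.

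\section{Preliminaries}\label{sec:prelim}

\subsection{The gasket}

The spaces $X$ and $X_V$ are compact \cite[Lemma~1.10]{AMY25a}, connected and locally connected. Let $d^V$ be defined like $d$, using paths in $X_V$. A fixed point of the plane is a.s.\ not in the image of $X$. For closed sets $K\subseteq Y\subseteq X$, a component of $Y\setminus K$ is a \emph{dead end} if its boundary in $Y$ is a single point.

A \emph{contact point} is a point at which $X$ passes between two touching strands of loops. The contact points of two strands form a Cantor set. Between consecutive ones the strands enclose a Jordan domain, called a \emph{bubble}. The bubbles between two given contact points form a \emph{chain}. We use four topological facts.

\begin{enumerate}[(T1)]
\item Any two disjoint compact subsets of $X$ are separated by finitely many contact points \cite[Lemmas~5.12 and~5.14]{AMY25b}.
\item For a region $V$, every component of $X\setminus X_V$ has finite boundary, and all but finitely many are dead ends. Indeed, each further boundary point closes a new cycle around some of the finitely many loops defining $V$. Likewise, the members of a partition overlap in finitely many points. It follows that an arc with endpoints in $X_V$ that stays close enough to $X_V$ is contained in it.
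\item There is a countable family of partitions, measurable in $\Gamma$ and including ones of arbitrarily small mesh, such that every region $V$ lies in a member $V'$ of one of them with $X_{V'}\setminus X_V$ a union of dead ends. To obtain fine partitions, cut $X$ by (T1) and add to each piece whatever its cycles enclose. To obtain $V'$, merge in the same way the members of a fine partition that meet $X_V$, and use (T2).
\item Let $Y$ be $X$ or $X_V$. The union of all arcs in $Y$ joining points of a given finite set is compact and connected, and its complement in $Y$ consists of dead ends \cite[Chapter~IV]{Why42}.
\end{enumerate}

A set with at least two points is \emph{$2$-connected} if it is connected and stays so when any one point is removed. This property is preserved by taking the closure, by adding an arc whose endpoints lie in the set, and by taking the union of two such sets with two common points. A compact set $K\subseteq Y$ is \emph{$\eps$-closed in $Y$} if it contains every $2$-connected subset of $Y$ of diameter at most $2\eps$ that it meets in two points. By (T2), each $X_V$ is $\eps$-closed in $X$ for small $\eps$.

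A \emph{block} of $K$ is a $2$-connected set $\beta\subseteq K$ that is not properly contained in a $2$-connected subset of $K$ of diameter at most $2\diam\beta$. Blocks are closed. Two distinct blocks with two common points are nested, and their diameters differ by a factor of more than $2$. A block is \emph{$t$-heavy} if it contains the outer boundary of a loop of $\Gamma_C$ enclosing area at least $t$.

The loop $\CL$ may touch $\partial\D$. The next lemma allows us to ignore those points.

\begin{lemma}\label{lem:boundary}
Almost surely, no interior point of an arc in $X$ lies on $\partial\D$.
\end{lemma}

\begin{proof}
Let $\eta$ be a chordal $\mathrm{SLE}_{\kappa'}$ from $0$ to $\infty$ in the upper half-plane. Its left boundary is an $\mathrm{SLE}_\kappa(\kappa-4;\kappa/2-2)$ with $\kappa=16/\kappa'$, and does not hit $(0,\infty)$ \cite{MS16}. Hence for rational $s$, a.s.\ no point $p>0$ other than $\eta(s)$ is on the left boundary of $\eta[0,s]$. Otherwise it would remain on the left boundary of the whole curve with positive conditional probability. The rightmost real point of $\eta[0,s]$ is a.s.\ not visited again, so it follows that no $p>0$ is visited twice.

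Suppose that $\eta(t)=p>0$. For rational $s>t$ close to $t$, the left side of $p$ has been cut off by a self-touching $\eta(u)=\eta(u')$ with $u<t<u'\le s$. Since $p$ is visited only once, $u\to t$ as $s\downarrow t$. Thus, on the left of $\eta$, single points cut off arbitrarily small neighborhoods of $p$. So $p$ is not an interior point of an arc on that side.

In the construction of \cite{She09}, a loop touching the boundary consists of an excursion of the exploration path followed by a chordal $\mathrm{SLE}_{\kappa'}$. The latter has the boundary on one side and the inside of the loop on the other. As the root and the target range over a countable dense set, each point of $\CL\cap\partial\D$ appears as an interior point of such a chordal curve.
\end{proof}

\subsection{Partial explorations}

Let $r=2^{-j}$ and $\ol B(z,3r)\subseteq\D$. Explore every loop of $\Gamma_\D$ that leaves $B(z,3r)$, in both directions, until it hits $B(z,2r)$. Let $D_{z,j}$ be the unexplored component containing $B(z,2r)$, marked by the ends of the explored strands. Call $(z,j)$ \emph{$s$-separated} if distinct marked points are at least $sr$ apart.

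\begin{theorem}[{\cite[Theorems~1.6 and~1.11, Proposition~6.1, Lemma~4.4]{AMY25b}}]\label{thm:mcle}
\leavevmode
\begin{enumerate}[(a)]
\item Given the exploration, the remainder in $D_{z,j}$ is a multichordal \cle{}. Its law is a conformally invariant function of the marked domain and of the pattern in which the explored strands link the marked points.
\item Each planar link pattern for the unexplored chords has positive probability, which is continuous in the marked domain. Given this pattern, the law of the remainder depends only on the marked domain.
\item Explore the remainder further in the same way, using two discs compactly contained in the domain. The law of what is then left is continuous in total variation under Carath\'eodory convergence of the marked domain.
\item For each $b>1$ there are $s,c>0$ with the following property. If $B(z,2^{-j_0})\subseteq\D$ and $m\ge1$, then with probability at least $1-ce^{-bm}$ the pair $(z,j)$ is $s$-separated for all but $m/10$ of the $j\in(j_0,j_0+m]$.
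\end{enumerate}
\end{theorem}

The event $I=\{\CL\cap\partial\D=\emptyset\}$ has positive probability. By \cite[Lemma~7.2]{MY25b}, for $\lambda\in(0,1]$,
\begin{equation}\label{eq:ac}
\text{the law of $\lambda\Gamma$ on $I$ is absolutely continuous with respect to the law of $\Gamma$.}
\end{equation}

\subsection{\texorpdfstring{\cle{}}{CLE} metrics}

Let $\eps\ge0$. Consider a random family of symmetric functions $\Fd^V\colon X_V\times X_V\to[0,\infty]$, indexed by regions, that satisfy the triangle inequality and the following axioms.
\begin{enumerate}[({A}1)]
\item If $X_V$ and $X_{V'}$ contain the same arcs from $x$ to $y$, then $\Fd^V(x,y)=\Fd^{V'}(x,y)$.
\item Let $V\subseteq V'$. Suppose that a set of points at mutual distance at least $3\eps$ separates $x,y$ from $X_{V'}\setminus X_V$ in $X_{V'}$, and meets no arc from $x$ to $y$ in $X_V$. Then $\Fd^{V'}(x,y)\le\Fd^V(x,y)$.
\item If $z$ separates $x$ from $y$ in $X_V$, then $\Fd^V(x,y)=\Fd^V(x,z)+\Fd^V(z,y)$.
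\item Let $z_1,\dots,z_N$ be at mutual distance at least $3\eps$ and separate $x$ from $y$ in $X_V$. Let $W\subseteq V$ be a region such that $X_W$ contains the component of $x$ in $X_V\setminus\{z_i\}$. Then $N\Fd^V(x,y)\ge\min_i\Fd^W(x,z_i)$.
\item For $U$ open and simply connected, let $U^*$ be the part of $U\cap C$ that remains when the loops not contained in $U$ and their insides are removed. Given those loops and the $\Fd^V$ for regions in $\Cx\setminus\ol U$, the law of the $\Fd^V$ for regions in $U$ is a function of $U^*$.
\item The kernels in (A5) can be chosen to commute with translations.
\end{enumerate}
These imply the axioms for an \emph{approximate \cle{} metric} in \cite[Definition~1.5]{AMY25a}, with $c_{\mathrm s}=3$ and $c_{\mathrm p}(N)=N$. In particular, (A1) gives compatibility, the first case of monotonicity and, by (T2), separability. When $\eps=0$ and the $\Fd^V$ are continuous and vanish on the diagonal, one speaks of a \emph{\cle{} metric}.

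The normalizing constants are defined in \cite[Section~3.1]{AMY25a} through a reference chain. It is bounded by two Gaussian free field flow lines in $\delta\D$, conditioned to meet in $B(0,\delta/2)$, and its bubbles carry independent copies of \cle{}. Let $\Fm^\delta$ be the median of the largest distance between the two ends of a subchain in $B(0,3\delta/4)$, and let $\Fm=\Fm^1$. We need two properties of the reference chain. On compact sets its law is absolutely continuous with respect to that of a chain between two loops of $\Gamma$ \cite[Section~3.1]{AMY25a}. Its contact points in $B(0,\delta/2)$ have Hausdorff dimension $\ddbl$ \cite[Theorem~1.5]{MW17}.

A family $(\Fd_\eps)_{\eps\in(0,1]}$ of approximate metrics with medians $\Fm_\eps$ is a \emph{good scheme} if there are $a_0>0$ and $\mathbf a_\eps=o(\eps^{a_0}\Fm_\eps)$ such that, for each $r>0$, with probability tending to $1$,
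\begin{equation}\label{eq:good}
\Fd_\eps^V(x,y)\le\mathbf a_\eps\quad\text{whenever } d^V(x,y)<\eps\text{ and } d(x,X\setminus X_V)\ge r .
\end{equation}

\begin{theorem}[{\cite[Theorems~1.12--1.14 and~6.2]{AMY25a}}]\label{thm:tight}
Let $(\Fd_\eps)$ be a good scheme satisfying \textup{(A1)--(A6)}. Every sequence $\eps\to0$ has a subsequence along which $\Fm_\eps^{-1}\Fd_\eps$ converges in law jointly with $\Gamma$, uniformly on $X_V$ for each measurable choice of $V$. The limit $\Fd$ is a \cle{} metric. Either it vanishes identically, or a.s.\ every $\Fd^V$ is a true metric.
\end{theorem}

In \cite{AMY25a} the limit is taken in neighborhoods of $V$, which are then shrunk to $V$. By (A1) and (T2) this makes no difference here. Moreover, \emph{the limit never vanishes}. If it did, then by absolute continuity the random variable whose median is $\Fm_\eps$ would be $o(\Fm_\eps)$ in probability.

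\begin{theorem}[{\cite[Section~5.4, Proposition~5.17, Corollary~5.22]{AMY25a}}]\label{thm:holder}
There is $\zeta>0$ such that the following hold for every non-zero \cle{} metric $\Fd$.
\begin{enumerate}[(a)]
\item Almost surely, $\Fd^C$ is $\zeta$-H\"older continuous with respect to $d$.
\item Fix $r>0$. Let $H$ be the supremum of $\Fd^V(x,y)/(\Fm\,d^V(x,y)^\zeta)$ over $x\ne y$ in $X_V$ and over regions $V\subseteq B(0,1-r)$ defined by loops of diameter at least $r$. Then $\p[H>M]\le cM^{-b}$ for every $b$, where $c$ depends only on $\kappa'$, $r$ and $b$.
\item $\delta^{\dsle+o(1)}\Fm\le\Fm^\delta\le\delta^{\ddbl+o(1)}\Fm$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

\subsection{Local resistance forms}

We refer to \cite[Chapter~2]{Kig01} for resistance forms. Such a form determines the metric $R(x,y)=\sup\{|f(x)-f(y)|^2:\CE(f)\le1\}$ and is determined by it. For continuous $f$, the energy $\CE(f)$ is the increasing limit of the traces of $\CE$ on finite sets that increase to a dense set. In particular, $\CE$ is lower semicontinuous under pointwise convergence.

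Let $Y$ be $X$ or $X_V$. A \emph{local form} on $Y$ will mean a resistance form whose metric induces the topology of $Y$ and for which $\CE(f,g)=0$ when $f,g$ have disjoint supports. It is a regular, strongly local Dirichlet form for every finite measure of full support \cite[Corollary~6.4, Theorem~9.4]{Kig12}. Its domain $\CF$ is an algebra containing cutoff functions, so a function that locally agrees with members of $\CF$ is in $\CF$.

Each $f\in\CF$ has an energy measure $\nu_f$ of total mass $\CE(f)$, given by $\int\phi\,d\nu_f=\CE(f,f\phi)-\frac12\CE(f^2,\phi)$. It charges no level set of $f$ \cite[Theorem~4.3.8]{CF12}. Therefore $\nu_f$ has no atoms, and $\nu_f=\nu_g$ on the set $\{f=g\}$.

\begin{lemma}\label{lem:glue}
Let $K\subseteq Y$ be closed and non-empty, and let $f\in\CF$ be constant on the boundary of each component of $Y\setminus K$. Let $f_K$ equal $f$ on $K$ and that constant on each component. Then $f_K\in\CF$ and $\nu_{f_K}=\one_K\nu_f$.
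\end{lemma}

\begin{proof}
Let $O$ be a component and $c_O$ its constant. The function $\one_O\big((f-c_O-t)_+-(c_O-f-t)_+\big)$ vanishes near $\partial O$, so it is in $\CF$. Its energy measure is $\nu_f$ restricted to $O\cap\{|f-c_O|>t\}$. These functions are Cauchy in energy as $t\to0$. Hence $u_O=\one_O(f-c_O)$ is in $\CF$, with energy measure $\one_O\nu_f$. The series $\sum_Ou_O$ converges in energy, and $f_K=f-\sum_Ou_O$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $K\subseteq Y$ be closed and $Z\subseteq K$ finite. Suppose that each component of $Y\setminus K$ is a dead end or has its boundary in $Z$. Then for $f\in\CF$, $x\in K$ and $v\in Z$,
\[
\dist(f(x),f(Z))^2\le R(x,v)\,\nu_f(K).
\]
\end{lemma}

\begin{proof}
The function $g=\dist(f,f(Z))$ vanishes on $Z$. At each point it equals one of finitely many functions $\pm f+c$, so $\nu_g=\nu_f$. By Lemma~\ref{lem:glue}, $g(x)^2\le R(x,v)\CE(g_K)=R(x,v)\nu_f(K)$.
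\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\CE$ be a local form on $X$. Put $\CF^V=\CF|_{X_V}$ and $\CE^V(f)=\nu_f(X_V)$.
\begin{enumerate}[(a)]
\item $\CE^V$ is a local form on $X_V$, and its metric satisfies $R\le R^V\le c_VR$ for a finite constant $c_V$. These forms satisfy II and III of Definition~\ref{def:form}.
\item If resistance forms $\wt\CE^{V_i}$ satisfy II for some partition $(V_i)$, then $\wt\CE^{V_i}=\CE^{V_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (T2), Lemma~\ref{lem:fold} applies to $K=X_V$ with some finite non-empty set $Z$. It covers the interval $f(K)$ by $|Z|$ intervals of length at most $c\,\nu_f(K)^{1/2}$. So $(\osc_Kf)^2\le c\,\nu_f(K)$. Let $h$ have minimal energy among the functions equal to $f$ on $Z$. Then $\CE(h)\le c(\osc_Zf)^2$. Hence $f|_K\mapsto h+(f-h)_K$ is a linear extension operator, and the extension has energy at most $c_V\nu_f(K)$. This gives completeness and the bound on $R^V$. The remaining axioms, and locality, are inherited from $\CE$, and the energy measures of $\CE^V$ are the restrictions of the $\nu_f$.

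Property III is Lemma~\ref{lem:glue} for $\CE^{V'}$. For II, let $f=g_i$ on $X_{V_i}$ with $g_i\in\CF$. Let $h\in\CF$ agree with $f$ on the finite set $Z$ of overlaps. Then $f=h+\sum_i(g_i-h)_{X_{V_i}}\in\CF$, and the energies add because $\nu_f$ has no atoms.

(b) Values on $Z$ can be prescribed freely, so II forces the domains to agree. For $f\in\CF$ let $g=\dist(f,f(Z))$. Applying II to $g\one_{X_{V_i}}$ gives $\nu_f(X_{V_i})=\wt\CE^{V_i}(g)\le\wt\CE^{V_i}(f)$. Both sides sum over $i$ to $\CE(f)$, so equality holds.
\end{proof}

From now on $\CE^V$ denotes the form in (a), and $\CE|_O$ the family of these forms for the regions in $O$. The family $\CE|_O$ is equivalent to the knowledge of which functions belong to $\CF$ locally in $O$ and of their energy measures there. In particular it is determined by the $\CE|_B$ for discs $B\subseteq O$. By (b), (T3) and III, the forms in Definition~\ref{def:form} agree with $\CE^V$ on continuous functions.

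\section{Weak \texorpdfstring{\cle{}}{CLE} resistance forms}\label{sec:weak}

In this section we define weak forms, prove the one multiscale estimate that we need, and construct a weak form.

\subsection{Definition}

We first check the deterministic axioms, for local forms and for their approximations at once. Suppose that each compact $K\subseteq X$ carries a quadratic form $Q^K$ on functions on $K$, with values in $[0,\infty]$. Suppose that it vanishes on constants and does not increase under composition with $1$-Lipschitz maps. Let $R^K(x,y)=\sup\{|f(x)-f(y)|^2:Q^K(f)\le1\}$.

\begin{lemma}\label{lem:axioms}
Let $\eps\ge0$, and suppose that the following hold whenever $Y=X_V$.
\begin{enumerate}[(Q1)]
\item $Q^K\le Q^Y$ if $K$ is $\eps$-closed in $Y$.
\item $Q^K(f)=Q^Y(f)$ if $K$ is connected, $Y\setminus K$ consists of dead ends, and $f$ is constant on the closure of each of them.
\item $Q^Y=Q^K+Q^{K'}$ if $Y=K\cup K'$ and $K\cap K'$ is a finite set of points at mutual $d$-distance greater than $2\eps$.
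\end{enumerate}
Then the functions $R^{X_V}$ satisfy the triangle inequality and \textup{(A1)--(A4)}.
\end{lemma}

\begin{proof}
The trace of $Q^Y$ on a finite set is the energy of a network with conductances in $[0,\infty]$. This gives the triangle inequality.

Let $K_0$ be the union of the arcs from $x$ to $y$ in $Y=X_V$. By (T4), $K_0$ is $\eps$-closed in $Y$, and (Q1) and (Q2) give $R^Y(x,y)=R^{K_0}(x,y)$. This proves (A1). In the setting of (A2), let $\beta\subseteq X_{V'}$ be $2$-connected, of diameter at most $2\eps$, with two points in $K_0$. It contains at most one of the separating points, so it lies in $X_V$ and therefore in $K_0$. Thus $K_0$ is $\eps$-closed in $X_{V'}$, and (Q1) gives (A2). Axiom (A3) is (Q3) for $K\cap K'=\{z\}$.

For (A4), let $K$ be the closure of the component of $x$, and let $K'$ be the closure of $Y\setminus K$. A $2$-connected set of diameter at most $2\eps$ contains at most one $z_i$, so it lies in $K$ or in $K'$. Hence $K$ is $\eps$-closed in $X_W$, and $R^{X_W}\le R^K$. For each $z_i\in K$ take $f_i\colon K\to[0,1]$ with $f_i(x)=1$ and $f_i(z_i)=0$. Extend $f=\min_if_i$ by zero. The parallelogram law and $Q^K(|g|)\le Q^K(g)$ give $Q^K(f)\le\sum_iQ^K(f_i)$. By (Q3), $1/R^Y(x,y)\le\sum_i1/R^K(x,z_i)$, which proves (A4).
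\end{proof}

For a local form on $X$, let $Q^K(f)=\nu_g(K)$ if $f$ has an extension $g\in\CF$, and $Q^K(f)=\infty$ otherwise. Then (Q1) is trivial, and (Q2) and (Q3) with $\eps=0$ follow from Lemma~\ref{lem:glue} applied to $\CE^V$. So the metrics $R^V$ satisfy (A1)--(A4). If they also satisfy (A5) and (A6), we call the random local form \emph{Markovian}. In that case they form a \cle{} metric, and given $\Gamma$ the families $\CE|_U$ and $\CE|_{\Cx\setminus\ol U}$ are independent.

A weak form is not assumed to be scale covariant, so we specify it at all dyadic sizes. Let $X_k=2^{-k}X$.

\begin{definition}\label{def:weak}
A \emph{weak form} is a sequence $(\CE_k)_{k\ge0}$, where $\CE_k$ is a random local form on $X_k$ coupled with $\Gamma$, with the following properties.
\begin{enumerate}[(W1)]
\item Each $\CE_k$, transported to $X$ by dilation, is Markovian. We write $m_k$ for its median $\Fm$.
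\item For each open $O\subseteq\Cx$ there is a kernel $\mathsf K_O$ such that, for all $k$ and all $z\in\Q^2$, the conditional law of $\CE_k|_{O+z}$ given $\Gamma$ is the translate by $z$ of $\mathsf K_O((X_k-z)|_O)$.
\end{enumerate}
\end{definition}

We take the forms to be conditionally independent of $\Gamma_\D$ given $\Gamma$. Dropping $\CE_0$ and dilating by $2$ turns a weak form into another one. A \cle{} resistance form gives a weak form, by evaluating the functions in IV on the $X_k$.

\subsection{Independence across scales}\label{sec:scales}

Let $\CI$ be the countable set of pairs $(z,j)$ with $z\in\Q^2$, $j\ge0$ and $\ol B(z,4\cdot2^{-j})\subseteq\D\setminus\{0\}$. The next proposition turns unconditional estimates in finitely many fixed discs into an estimate at most scales around any point.

\begin{proposition}\label{prop:scales}
For each $b>1$ there are a finite set $\CI_0\subseteq\CI$ and constants $\theta,c>0$ such that the following holds for every weak form. For $j\ge0$ and $\ell\ge1$, let $H_{j,\ell}$ be a property of a gasket and a form on it that depends only on their restrictions to $A(0,3\cdot2^{-j-\ell},2^{-j})$. Suppose that
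\begin{equation}\label{eq:ref}
\p\big[(X_k,\CE_k)-2^{-k}z'\text{ has }H_{j'+k,\ell}\big]\le e^{-\theta\ell}\qquad\text{for all }(z',j')\in\CI_0,\ k\ge0,\ \ell\ge1 .
\end{equation}
Let $(z,j_0)\in\CI$ and $m\ge1$. Then with probability at least $1-ce^{-bm}$, for all but $m/8$ of the $j\in(j_0,j_0+m]$, the pair $(X,\CE_0)-z$ has none of the properties $H_{j,\ell}$, $\ell\ge1$. For properties of the gasket alone, the same holds without any form.
\end{proposition}

\begin{proof}
\emph{Step 1. Conditional laws.} Let $(z,j)\in\CI$ and $r=2^{-j}$. Let $\CG_{z,j}$ be generated by the exploration at $(z,j)$, the link pattern of the chords in $D_{z,j}$, and the restriction of $\CE_0$ to the exterior of $\ol B(z,3r)$. These $\sigma$-algebras increase with $j$. Since $0\notin B(z,3r)$, the exploration and the pattern identify $\CL$ and determine $X$ outside $\ol B(z,3r)$. They also determine the set $\chi_{z,j}$ of those faces of $D_{z,j}$, as divided by the chords, whose gaskets are part of $X$. Let $\xi_{z,j}$ consist of the marked domain $2^j(D_{z,j}-z)$ and the pattern. Let $\sigma_{z,j}=(\xi_{z,j},\chi_{z,j})$.

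By (W2), the exterior form carries no further information about the remainder. By Theorem~\ref{thm:mcle}(a),(b), (W1) and (W2), the conditional law of $(X,\CE_0)|_{B(z,r)}-z$ given $\CG_{z,j}$ is therefore a function $P^j_\sigma$ of $\sigma=\sigma_{z,j}$. For the same reasons, the probability in \eqref{eq:ref} is the mean of $P^{j'+k}_\sigma(H_{j'+k,\ell})$ at $\sigma=\sigma_{z',j'}$.

\emph{Step 2. Uniform absolute continuity.} Fix a mixture $\M$, with positive weights, of the laws of $\sigma_{z,j}$ for $(z,j)\in\CI$. Let $\ol\M$ be its $\xi$-marginal. We claim that for $s,p>0$ there is $q>0$ such that
\begin{equation}\label{eq:uac}
\M(\CB)\le q\quad\Longrightarrow\quad\p[\sigma_{z,j+1}\in\CB\mid\CG_{z,j}]\le p\quad\text{whenever $(z,j)$ is $s$-separated.}
\end{equation}
Let $\ol\CB$ be the set of $\xi$ such that $(\xi,\chi)\in\CB$ for some $\chi$ of positive conditional $\M$-probability given $\xi$. Almost surely, $\sigma_{z,j+1}\in\CB$ implies $\xi_{z,j+1}\in\ol\CB$. Each $\xi$ admits only finitely many $\chi$, so $\ol\M(\ol\CB)\to0$ as $\M(\CB)\to0$.

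The rescaled $s$-separated domains lie between $B(0,2)$ and $B(0,3)$. They have a bounded number of marked points, and the arcs between these have harmonic measure bounded below. So they lie in a Carath\'eodory-compact set. By Theorem~\ref{thm:mcle}(b), conditioning on the pattern changes probabilities by a bounded factor. By Theorem~\ref{thm:mcle}(c), the law $\pi$ of $\xi_{z,j+1}$ given only the exploration at $(z,j)$ is continuous in total variation as a function of the marked domain.

An $\ol\M$-null set is $\pi$-null for almost every marked domain, and hence by continuity for every domain in the support of its law. So the laws $\pi$ that occur lie in a family that is compact in total variation and whose members are absolutely continuous with respect to $\ol\M$. Such a family is uniformly absolutely continuous. This proves \eqref{eq:uac}.

\emph{Step 3. Counting.} Let $\theta_0=200(b+1)$. Suppose that events $J_{j,\ell}\in\CG_{z,j+\ell}$ satisfy $\p[J_{j,\ell}\mid\CG_{z,j}]\le e^{-\theta_0\ell}$. Suppose that $\bigcup_\ell J_{j,\ell}$ occurs for at least $m/100$ of $m$ consecutive indices $j$. A greedy choice then gives disjoint intervals $[j_i,j_i+\ell_i)$, of total length at least $m/100$, such that all the $J_{j_i,\ell_i}$ occur. For a given family of intervals this has probability at most $e^{-\theta_0m/200}\prod_ie^{-\theta_0\ell_i/2}$. Summing over families gives at most
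\begin{equation}\label{eq:count}
e^{-\theta_0m/200}\Big(1+\sum_{\ell\ge1}e^{-\theta_0\ell/2}\Big)^m\le e^{-bm}.
\end{equation}

\emph{Step 4. Conclusion.} Take $s$ from Theorem~\ref{thm:mcle}(d), and take $q$ from \eqref{eq:uac} with $p=e^{-\theta_0}$. Let $\CI_0$ carry all but $q/2$ of the weights of $\M$, and let $j_*$ be the largest scale in $\CI_0$. Choose $\theta\ge2\theta_0$ with $\sum_\ell e^{-\theta\ell/2}\le q/2$. For $j\ge j_*$ let
\[
\CB_j=\{\sigma:P^j_\sigma(H_{j,\ell})>e^{-\theta\ell/2}\text{ for some }\ell\}.
\]
By \eqref{eq:ref}, Step~1 and Markov's inequality, $\M(\CB_j)\le q$.

Consider a scale $j>\max(j_*,j_0+1)$ at which some $H_{j,\ell}$ holds. There are three cases:
\begin{itemize}
\item $(z,j-1)$ is not $s$-separated;
\item $(z,j-1)$ is $s$-separated and $\sigma_{z,j}\in\CB_j$;
\item $\sigma_{z,j}\notin\CB_j$ and some $H_{j,\ell}$ holds.
\end{itemize}
Theorem~\ref{thm:mcle}(d) bounds the number of scales of the first kind by $m/10$. The estimate \eqref{eq:count} bounds each of the other two numbers by $m/100$. These bounds fail with probability $O(e^{-bm})$. The total, including the excluded scales, is at most $0.12m+j_*+1$. This is less than $m/8$ for large $m$, and small $m$ are absorbed into $c$.
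\end{proof}

Our first application concerns the gasket alone. With $r=2^{-j}$ and $A=A(z,r/2,r)$, let $G_{z,j}(M)$ be the event that the following hold.
\begin{enumerate}[(G1)]
\item There is a set of at most $M$ contact points, each between two strands in $A$ of diameter at least $r/M$, that meets every arc crossing $A$.
\item Every arc crossing $A$ has a non-trivial subarc in an $(r^2/M)$-heavy block $\beta$ of $X$ whose $2\diam\beta$-neighborhood lies in $A$.
\end{enumerate}

\begin{corollary}\label{cor:cuts}
We have $\p[G_{z,j}(M)]\to1$ as $M\to\infty$. For each $b>1$ there are $M,c$ such that, for $(z,j_0)\in\CI$ and $m\ge1$, with probability at least $1-ce^{-bm}$ the event $G_{z,j}(M)$ holds for some $j\in(j_0,j_0+m]$.
\end{corollary}

\begin{proof}
By (T1), (G1) holds a.s.\ for some $M$. Each of the finitely many contact points is a limit of bubbles of its two strands. An arc crossing $A$ passes between the strands at one of these points, and so it traverses all the bubbles close enough to that point.

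Take one such small bubble for each point. Let $\beta$ be the largest $2$-connected subset of $X$ in the closed bubble that contains its boundary. An arc traversing the bubble does so within $\beta$. The chain containing the bubble is $\eps$-closed in $X$ for some $\eps>0$, and the tips of the bubble are cut points of the chain. So $\beta$ is a block if the bubble is small enough. It contains the outer boundary of every loop in the bubble that touches the boundary of the bubble twice, and such loops exist. Thus (G2) also holds a.s.\ for some $M$.

The second assertion is Proposition~\ref{prop:scales}, with $H_{j,3}$ the failure of $G_{0,j}(M)$ and all other $H_{j,\ell}$ empty.
\end{proof}

\subsection{The approximation scheme}

Fix $a=\ddbl/10$ and $c_0>0$. The constant $c_0$ serves only to accommodate dilations. For a compact set $K\subseteq X$, the \emph{beads} of $K$ at scale $\eps$ are the maximal elements among the $c_0\eps^{2+a}$-heavy blocks of $K$ of diameter at most $\eps$. Every such block lies in a bead, and two beads share at most one point. So different beads contain the outer boundaries of different loops. These loops have disjoint insides, and therefore
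\begin{equation}\label{eq:beads}
\text{at most $c\eps^{-a}$ beads meet any disc of radius $2\eps$, with $c$ deterministic.}
\end{equation}

Call $f\colon K\to\mathbf R$ \emph{admissible} if it is constant on every arc in $K$ that meets each bead in at most one point. Put
\[
Q^K_\eps(f)=\sum_{\text{beads }\beta}\ \inf_{t\in\mathbf R}\sum_{x\in\beta}(f(x)-t)^2
\]
if $f$ is admissible, and $Q_\eps^K(f)=\infty$ otherwise. In electrical terms, every point of a bead is joined by a unit resistor to a center of that bead, and everything else is short-circuited. Let $R^V_\eps$ be the resulting resistance on $X_V$.

\begin{lemma}\label{lem:scheme}
The forms $Q_\eps^K$ satisfy \textup{(Q1)--(Q3)} for every compact $Y$. The functions $R^V_\eps$ satisfy \textup{(A1)--(A6)}.
\end{lemma}

\begin{proof}
Let $K$ be $\eps$-closed in $Y$. A subset of $K$ of diameter at most $\eps$ is a block of $K$ if and only if it is a block of $Y$. So the beads of $K$ are the beads of $Y$ contained in $K$, and the other beads of $Y$ meet $K$ in at most one point. Hence admissible functions on $Y$ restrict to admissible functions on $K$, and (Q1) holds.

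In (Q2), each of the other beads lies in the closure of a dead end. An arc in $Y$ consists of an arc in $K$ and at most two pieces in dead ends. So $f$ is admissible on $Y$ if it is admissible on $K$, and the energies agree.

In (Q3), a $2$-connected set of diameter at most $2\eps$ lies in $K$ or in $K'$. So both sets are $\eps$-closed, and each bead of $Y$ is a bead of exactly one of them. An arc in $Y$ splits into finitely many arcs in $K$ or $K'$, so admissibility on $Y$ is equivalent to admissibility on both.

Lemma~\ref{lem:axioms} now gives (A1)--(A4). Axioms (A5) and (A6) hold because $R^V_\eps$ is a translation invariant function of $X_V$ and the loops in it.
\end{proof}

\begin{proposition}\label{prop:goodscheme}
$(R_\eps)$ is a good scheme.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $\gamma$ be an arc in $X_V$ from $x$ to $y$ of diameter less than $\eps$. Follow $\gamma$ until it meets a bead not yet used, jump to its last point in that bead, and repeat. An admissible $f$ is constant between jumps. The square of a jump is at most twice the energy of the bead, and each bead is used once. By Cauchy--Schwarz and \eqref{eq:beads}, $R_\eps^V(x,y)\le c\eps^{-a}$. So \eqref{eq:good} holds surely with $\mathbf a_\eps=c\eps^{-a}$.

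\emph{Lower bound.} Fix a compact set $L\subseteq\D\setminus\{0\}$. Apply Corollary~\ref{co:dummy} with $b$ large at the points of a grid, and use the Borel--Cantelli lemma. We obtain $M$ such that a.s., for all small $\delta$, the following holds:
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{each $z$ near $L$ in a grid of mesh $\asymp\delta^{1+a/3}$ has a scale $r=2^{-j}\in[\delta^{1+a/3},\delta]$}\\
\text{at which $G_{z,j}(M)$ holds, and the discs $B(z,r/2)$ cover a neighborhood of $L$.}
\end{gathered}
\end{equation}
Fix a region $V$, and let $\eps$ be so small that $X_V$ is $\eps$-closed in $X$. For $p\in X_V\cap L$, let $S$ consist of $p$ and the points joined to $p$ by an arc in $X_V$ that has no non-trivial subarc in a bead of $X_V$. Then $\one_S$ is admissible.

Use \eqref{eq:cover} with $\delta=\eps$. A block as in (G2) that contains a non-trivial arc of $X_V$ is a block of $X_V$. It is $c_0\eps^{2+a}$-heavy for small $\eps$, so it lies in a bead. Hence $S\subseteq B(p,2\eps)$.

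Next we bound $|\beta\cap S|$ for a bead $\beta$. Put $t=\diam\beta$, so that $t\ge c\eps^{1+a/2}$. From each $x\in\beta\cap S$, follow an arc as above towards $p$ until it reaches $p$ or distance $t/2$ from $x$. These arcs are disjoint. Indeed, if two of them met, they would contain an arc that has both ends in $\beta$ and is not contained in $\beta$. Adding it to $\beta$ would give a larger $2$-connected set of diameter at most $2t$, which is impossible for a block.

All but one of these arcs have diameter at least $t/2$, and all lie in $B(p,3\eps)$. By (G1) and \eqref{eq:cover} with $\delta=t/5$, they all meet a set of $O((\eps/t^{1+a/3})^2)=O(\eps^{-2a})$ points. With \eqref{eq:beads} this gives $Q_\eps^{X_V}(\one_S)\le\sum_\beta|\beta\cap S|=O(\eps^{-3a})$. Therefore
\[
R^V_\eps(p,p')\ge c\eps^{3a}\qquad\text{whenever }|p-p'|>2\eps .
\]

Now suppose that the points separating $x$ from $y$ in $X_V$ have Hausdorff dimension greater than $9a$. By Lemma~\ref{lem:boundary}, the same is true of those in some compact $L\subseteq\D\setminus\{0\}$. For small $\eps$ there are then at least $\eps^{-9a}$ of them in $L$ at mutual distance greater than $2\eps$. By (A3), $R_\eps^V(x,y)\ge c\eps^{-6a}$. This almost sure statement passes to the reference chain, whose contact points have dimension $10a$. Hence $\Fm_\eps\ge\eps^{-5a}$ for small $\eps$, and $\mathbf a_\eps=o(\eps^a\Fm_\eps)$.
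\end{proof}

\subsection{Construction of weak forms}

Take $c_0=1$, and let $\Fm_\eps$ be the medians of this scheme. The same recipe can be applied to the gasket $\lambda X$, for $\lambda\in(0,1]$. Let $R_\eps[\lambda]$ be the result, transported to $X$. It is the scheme above at scale $\eps/\lambda$ with $c_0=\lambda^a$, so it is good.

\begin{proposition}\label{prop:exist}
Let $\lambda\in(0,1]$. Every sequence $\eps\to0$ has a subsequence along which $R_\eps[2^{-k}\lambda]/\Fm_\eps$ converges in law jointly with $\Gamma$ for every $k$. The limits, transported to $X_k$, are the resistance metrics of a weak form.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:tight}, the $R_\eps[\lambda]$-diameter of $X$, divided by the median of that scheme, is tight in $(0,\infty)$. By \eqref{eq:ac}, on $I$ this diameter is also tight in $(0,\infty)$ when divided by $\Fm_\eps$. So the two medians are comparable as $\eps\to0$. Theorem~\ref{thm:tight} and a diagonal argument give the subsequence, and each limit $\Fd$ is a \cle{} metric consisting of true metrics.

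On a finite set, the conductances of a network are determined by its resistances \cite[Theorem~2.1.12]{Kig01}, and they satisfy $w(x,y)\le1/R(x,y)$. So if resistances converge to a true metric, then the conductances converge and the limit is a resistance metric. Hence each $\Fd^V$ is the metric of a resistance form $\wt\CE^V$.

Take a partition from (T3) and a finite set containing its overlaps. For small $\eps$, (Q3) shows that the trace of $Q^X_\eps$ on this set is the sum of the traces of the $Q_\eps^{X_{V_i}}$. This identity passes to the limit. Letting the finite set increase gives property II for $\CE=\wt\CE^C$ and the $\wt\CE^{V_i}$. Two disjoint compact sets do not both meet any member of a fine enough partition, so $\CE$ is a local form. By Lemma~\ref{lem:restrict}(b), (T3) and (A1), $\Fd^V=R^V$ for every region $V$. This gives (W1).

For (W2), let $\phi_\eps$ be a bounded continuous function of finitely many normalized resistances, in regions and at points chosen measurably from the configuration in $O$. It is the same function of that configuration for every $k$ and $z$. Joint convergence with $\Gamma$ says that $\phi_\eps$ converges weak-$*$ in $L^\infty$ of the law of $(X_k-z)|_O$, and that the limit is the conditional expectation given $\Gamma$ of the limiting variable. So $\phi_\eps$ also converges weak-$*$ for a mixture of these countably many laws. This limit serves for all $k$ and $z$, and defines $\mathsf K_O$.
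\end{proof}

\section{Bi-Lipschitz equivalence}\label{sec:bilip}

\subsection{Main statement}

This section is devoted to the following comparison. Its essential feature is that $C_0$ does not depend on the forms.

\begin{proposition}\label{prop:bilip}
There is $C_0=C_0(\kappa')$ such that, for any two weak forms $\CE,\CE'$ coupled with $\Gamma$, there is a deterministic $\rho\in(0,\infty)$ for which a.s., for all $k$,
\[
\CF_k=\CF'_k\qquad\text{and}\qquad C_0^{-1}\rho\,\CE_k\le\CE'_k\le C_0\rho\,\CE_k .
\]
\end{proposition}

\subsection{Resistance bounds}

\begin{lemma}\label{lem:uniform}
Let $u\ne v$ be points of $X$ chosen measurably from $\Gamma$. As $\CE$ ranges over all Markovian local forms, the variables $R(u,v)/\Fm$ are tight in $(0,\infty)$. Moreover, $m_{k+1}/m_k$ is bounded above and below uniformly over $k$ and over all weak forms.
\end{lemma}

\begin{proof}
Fix such a form with $\Fm=1$, and fix $r>0$. Choose a partition into regions of $d$-diameter less than $r/2$. For small $\eps$, an arc of diameter less than $\eps$ contains at most one overlap point. In the setting of \eqref{eq:good} it therefore splits into two arcs, each in a member of the partition contained in $X_V$. By Lemma~\ref{lem:restrict}(a) and Theorem~\ref{thm:holder}(a), \eqref{eq:good} holds with $\mathbf a_\eps=\eps^{\zeta/2}$ with probability tending to $1$.

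Given a sequence of such forms, use the $n$th one for $\eps\in(\eps_{n+1},\eps_n]$. If $\eps_n\to0$ fast enough, this is a good scheme. By Theorem~\ref{thm:tight}, a subsequence converges to a true metric. This proves tightness.

Now choose $u,v$ by a rule that commutes with dilations. By \eqref{eq:ac} and (W2), the law of $(X_{k+1},\CE_{k+1})$ on $I$ has a density with respect to that of $(X_k,\CE_k)$. This density is a function of the gasket which, after dilation, depends neither on $k$ nor on the form. So there is a universal $T$ such that, with positive probability, the $\CE_{k+1}$-resistance between $u$ and $v$ is within a factor $T$ of both $m_k$ and $m_{k+1}$.
\end{proof}

\subsection{Good scales}

Fix a weak form and write $\CE=\CE_0$. Call $(z,j)$ \emph{$M$-good} if, with $r=2^{-j}$, the following hold.
\begin{enumerate}
\item[(P)] $(\osc_Of)^2\le Mm_j\,\nu_f(B(z,r))$ for every $f\in\CF$ and every connected $O\subseteq X\cap B(z,r/4)$.
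\item[(C)] There is $\varphi\in\CF$ with $0\le\varphi\le1$, equal to $1$ on $\ol B(z,r/8)$ and to $0$ outside $B(z,r/6)$, such that $\CE(\varphi)\le M/m_j$.
\end{enumerate}

\begin{proposition}\label{prop:goodscales}
There is $M=M(\kappa')$ such that the following holds a.s.\ for each compact $L\subseteq\D\setminus\{0\}$ and all large $n$. Every $x\in L$ is within $2^{-2n-6}$ of a point $z$ such that $(z,j)$ is $M$-good for all but $n/8$ of the $j\in(n,2n]$.
\end{proposition}

\begin{proof}
We first split (P) into statements about annuli. For a center $z$ and $s=2^{-i}$, let $A_i=\ol A(z,s/8,s/4)$ and $A_i^+=\ol A(z,s/16,s/3)$. Let $Y_i$ be the least constant such that
\[
\Leb\big(f(X\cap A_i)\big)^2\le Y_i\,\nu_f(A_i^+)\qquad\text{for all }f\in\CF,
\]
where $\Leb$ is Lebesgue measure on the line. Let $\Capa_j$ be the least energy of a function $\varphi$ with the boundary values in (C). With center $0$, define
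\begin{align*}
H_{j,6}&:\quad G_{0,j}(M_0)\text{ fails, or }\Capa_j>M_1/m_j,\\
H_{j,7+i}&:\quad G_{0,j}(M_0)\text{ holds and }Y_{j+i}>M_12^{-\zeta i/2}m_j\qquad(i\ge0),
\end{align*}
and let the other $H_{j,\ell}$ be empty. These depend only on the annuli allowed in Proposition~\ref{prop:scales}.

If none of them holds at $z$, then (C) holds. So does (P), with a larger constant: the set $f(O)$ is an interval and $z$ is not in the image of $X$, so
\[
\osc_Of\le\sum_{i\ge0}\Leb\big(f(X\cap A_{j+i})\big)\le\sum_{i\ge0}\big(M_12^{-\zeta i/2}m_j\,\nu_f(B(z,r))\big)^{1/2}.
\]
It therefore suffices to verify \eqref{eq:ref} for $b=5$, with $M_0,M_1$ depending only on $\kappa'$. A union bound over $O(2^{4n})$ grid points and the Borel--Cantelli lemma then finish the proof.

Fix $(z',j')\in\CI_0$ and $k\ge0$. Transport $\CE_k$ to $X$, use the center $z'$, and let $r=2^{-j'}$. By Lemma~\ref{lem:uniform}, $m_{j'+k}$ is uniformly comparable to the median $m_k$ of this form. By Corollary~\ref{cor:cuts}, we can fix $M_0$ so that $G_{z',j'}(M_0)$ fails with probability at most $e^{-6\theta}/2$.

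\emph{Capacity.} If $X$ misses $\ol B(z',r/8)$, take $\varphi=0$. Otherwise use (T1) to choose, measurably from $\Gamma$, finite sets $Z_0\subseteq A(z',r/8,r/7)$ and $Z_1\subseteq A(z',r/7,r/6)$ that meet every arc crossing these annuli. For $u\in Z_0$ and $v\in Z_1$, let $h_{uv}\colon X\to[0,1]$ satisfy $h_{uv}(u)=1$, $h_{uv}(v)=0$ and have energy $1/R(u,v)$. Then $\max_u\min_vh_{uv}$ is $1$ on $Z_0$ and $0$ on $Z_1$. By Lemma~\ref{lem:glue} we may set it to $1$ inside $Z_0$ and to $0$ outside $Z_1$ without increasing its energy. Hence $\Capa_{j'}\le\sum_{u,v}1/R(u,v)$. By Lemma~\ref{lem:uniform}, $m_k\Capa_{j'}$ is uniformly tight. This gives \eqref{eq:ref} for $\ell=6$ when $M_1$ is large.

\emph{Oscillation.} Let $Z\subseteq X\cap A^+_{j'+i}$ be a smallest set that meets every arc from $A_{j'+i}$ to the boundary of $A^+_{j'+i}$, and let $N_i=|Z|$. Cover $A_{j'+i}$ by $O(4^m)$ discs of radius $2^{-j'-i-7-m}$, and apply Corollary~\ref{cor:cuts} at their centers with $j_0=j'+i+6$. For every $b$ this gives $\p[N_i>c4^m]\le c4^me^{-bm}$ for all $m$. So $N_i$ has moments of all orders, bounded uniformly in $i$.

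Let $K\subseteq A^+_{j'+i}$ be the union of $Z$ and the components of $X\setminus Z$ that meet $A_{j'+i}$. Every $x\in X\cap A_{j'+i}$ is joined in $K$ to some $v\in Z$. On $G_{z',j'}(M_0)$, the joining path lies in a region $V\subseteq B(z',r)$ defined by loops of diameter at least $r/M_0$. Indeed, take its component in the complement of the points in (G1), and fill it. With $H$ as in Theorem~\ref{thm:holder}(b), we get
\[
R(x,v)\le R^V(x,v)\le Hm_k2^{-\zeta i}.
\]
By Lemma~\ref{lem:fold}, $f(X\cap A_{j'+i})$ is covered by $N_i$ intervals of radius $(Hm_k2^{-\zeta i}\nu_f(K))^{1/2}$. Thus
\[
Y_{j'+i}\le4N_i^2H\,m_k\,2^{-\zeta i}.
\]
The variables $N_i^2H$ have uniformly bounded moments of all orders. So the probability in \eqref{eq:ref} for $\ell=7+i$ is at most $c_p(M_12^{\zeta i/2})^{-p}$ for every $p$. Taking first $p$ and then $M_1$ large makes this at most $e^{-\theta(7+i)}$.
\end{proof}

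\subsection{Proof of bi-Lipschitz equivalence}

\begin{proof}[Proof of Proposition~\ref{prop:bilip}]
Let $\rho_n$ be a median of the $n$ numbers $m_j/m'_j$, $j\in(n,2n]$. Pass to a subsequence along which $\rho_n\to\rho\in[0,\infty]$. We show that if $\rho<\infty$, then
\begin{equation}\label{eq:onesided}
\CF_k\subseteq\CF'_k\quad\text{and}\quad\CE'_k\le C_0\rho\,\CE_k\ \text{ on }\CF_k,\qquad\text{where }C_0=2^{240}M^2 .
\end{equation}
By symmetry, if $\rho>0$ then $\CF'_k\subseteq\CF_k$ and $\CE_k\le C_0\rho^{-1}\CE'_k$. A resistance form vanishes only on constants, so $\rho\notin\{0,\infty\}$, and the proposition follows. We treat $k=0$ and drop the index. For other $k$, apply the same argument to the shifted weak forms. Their windows of scales are displaced by $k$, which does not affect the count in Step~2.

\emph{Step 1. Reduction.} Choose points $x_1,x_2,\ldots\notin\partial\D$ dense in $X$, and let $K_l$ be the union of the arcs joining the first $l$ of them. By (T4) and Lemma~\ref{lem:glue}, for $f\in\CF$ we have $\CE(f_{K_l})\le\CE(f)$. The functions $f_{K_l}$ are equicontinuous and agree with $f$ on $K_l$, so they converge to $f$. By Lemma~\ref{lem:boundary}, $K_l$ avoids $\partial\D$. Since $\CE'$ is lower semicontinuous, we may assume that $f$ is locally constant outside a compact set $K\subseteq X$ lying over $\D\setminus\{0\}$.

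\emph{Step 2. A cover.} Fix $\eta>0$. Let $\omega$ be the image of $\nu_f$ in the plane plus $\eta$ times Lebesgue measure on $B(0,2)$. For $x\in K$, the product over $j\in(n,2n]$ of the ratios
\[
\omega(B(x,2^{1-j}))/\omega(B(x,2^{-6-j}))
\]
is at most $\big(\omega(\Cx)/\omega(B(x,2^{-2n-6}))\big)^7=O(2^{28n})$. So for large $n$, at most $n/8$ of these ratios exceed $2^{240}$.

Apply Proposition~\ref{prop:goodscales} to both forms, with the same grid. Altogether we have excluded at most $3n/8$ scales, whereas $m_j/m_j'\le\rho_n$ for at least $n/2$ of them. Hence for each $x\in K$ there are $r=2^{-j}\le2^{-n}$ and $z$ with $|x-z|\le r/64$ such that $(z,j)$ is $M$-good for both forms and
\[
m_j\le\rho_nm'_j,\qquad\omega(B(z,r))\le2^{240}\omega(B(x,r/64)).
\]
By compactness and Vitali's lemma, there are finitely many disjoint discs $B(x_i,r_i/64)$ whose triples cover $K$. Then the discs $B(z_i,r_i/8)$ cover $K$, and
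\begin{equation}\label{eq:vitali}
\sum_i\nu_f(B(z_i,r_i))\le2^{240}\omega(\Cx).
\end{equation}

\emph{Step 3. A minimum of cutoff functions.} Let $\varphi_i\in\CF'$ be the function in (C) for $\CE'$ and $(z_i,j_i)$. Consider the finitely many components $O$ of $X\cap B(z_i,r_i/4)$ that meet $\ol B(z_i,r_i/6)$. For each of them, define on $O$
\[
u_{i,O}=\sup_Of-\varphi_i\osc_Of .
\]
Let $g(y)$ be the minimum of $f(y)$ and of all the $u_{i,O}(y)$ with $y\in O$.

We have $u_{i,O}\le f$ in $B(z_i,r_i/8)$, so $f$ can be dropped from the minimum near $K$. Away from $K$, the function $f$ is locally constant. Also $u_{i,O}\ge f$ outside $B(z_i,r_i/6)$, so $u_{i,O}$ can be dropped near $\partial O$. Thus near every point, $g$ is a minimum of finitely many members of $\CF'$, each of them a constant or one of the $u_{i,O}$. It follows that $g\in\CF'$ and
\[
\nu'_g\le\sum_{i,O}(\osc_Of)^2\,\one_O\,\nu'_{\varphi_i}.
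\]
By (P) for $\CE$, (C) for $\CE'$ and \eqref{eq:vitali},
\[
\CE'(g)\le\sum_iMm_{j_i}\nu_f(B(z_i,r_i))\cdot\frac M{m'_{j_i}}\le C_0\rho_n\big(\CE(f)+4\pi\eta\big).
\]
Finally, $0\le f-g\le\max_{i,O}\osc_Of$, which tends to $0$ as $n\to\infty$ by the uniform continuity of $f$. Letting $n\to\infty$ and then $\eta\to0$ gives \eqref{eq:onesided}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{Uniqueness of weak forms}

\begin{proposition}\label{prop:unique}
Every weak form is determined by $\Gamma$, and any two weak forms differ by a deterministic factor.
\end{proposition}

\begin{proof}
Let $\CE,\CE'$ be weak forms that are conditionally independent given $\Gamma$. Let $c_1\le c_2$ be the optimal deterministic constants such that a.s.\ $c_1\CE_k\le\CE'_k\le c_2\CE_k$ for all $k$. By Proposition~\ref{prop:bilip}, they are positive and finite.

For $0<c<c_1$ put $\CE''_k=\CE'_k-c\,\CE_k$. We claim that $\CE''$ is a weak form. The form $\CE''_k$ is comparable to $\CE_k$, so it is complete and induces the same topology. It is clearly local. Let $\bar f=(f\vee0)\wedge1$. Since energy measures do not charge level sets, $\CE_k(f)=\CE_k(\bar f)+\CE_k(f-\bar f)$, and likewise for $\CE'_k$. Hence
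\[
\CE''_k(f)=\CE''_k(\bar f)+\CE''_k(f-\bar f)\ge\CE''_k(\bar f).
\]
So $\CE''_k$ is a local resistance form. Its energy measures are $\nu'_f-c\nu_f$, so $\CE''_k|_O$ is a fixed function of $\CE_k|_O$ and $\CE'_k|_O$. By conditional independence, the pair $(\CE,\CE')$ satisfies (A5), (A6) and (W2), with the product kernels. Therefore so does $\CE''$, which proves the claim.

The optimal constants for $\CE$ and $\CE''$ are $c_1-c$ and $c_2-c$. By Proposition~\ref{prop:bilip},
\[
c_2-c\le C_0^2\,(c_1-c).
\]
Letting $c\uparrow c_1$ gives $c_2=c_1$. In particular, two conditionally independent copies of one weak form differ by a deterministic factor. That factor is $1$ by symmetry, so the form is determined by $\Gamma$.
\end{proof}

\subsection{Scale covariance}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
A \cle{} resistance form gives a weak form. So Proposition~\ref{prop:unique} proves its uniqueness, and with it that of the exponent.

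For existence, take a sequence $(\eps_n)$ from Proposition~\ref{prop:exist} with $\lambda=1$. Let $\CE$ be the limiting form on $X$, with metrics $R^V$. It satisfies I--III by Lemma~\ref{lem:restrict}. It is determined by $\Gamma$, so $R_{\eps_n}/\Fm_{\eps_n}\to R$ in probability.

Let $\lambda\in(0,1]$. By Propositions~\ref{prop:exist} and~\ref{prop:unique}, every subsequence has a further subsequence along which $R_{\eps_n}[\lambda]/\Fm_{\eps_n}$ converges in probability to a deterministic positive multiple of $R$. By \eqref{eq:ac}, the whole sequence converges in probability on $I$. So the multiple does not depend on the subsequence, and
\begin{equation}\label{eq:scaling}
R_{\eps_n}[\lambda]/\Fm_{\eps_n}\to c(\lambda)R\qquad\text{in probability.}
\end{equation}
By \eqref{eq:ac} again, \eqref{eq:scaling} remains true on $I$ for the gasket $\lambda'X$ in place of $X$. This gives $c(\lambda\lambda')=c(\lambda)c(\lambda')$. Since $c$ is measurable, $c(\lambda)=\lambda^\alpha$ for some real $\alpha$.

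Pass to a subsequence along which \eqref{eq:scaling} holds a.s.\ for almost every $\lambda$ and for the countably many regions in (T3). By (A1) it then holds for all regions. So a.s.
\[
R^V(x,y)=\operatorname*{ess\,limsup}_{\lambda\to0}\ \lambda^{-\alpha}\limsup_{n\to\infty}\frac{R^{\lambda V}_{\eps_n}(\lambda x,\lambda y)}{\Fm_{\eps_n}} .
\]
The right side is a deterministic function of $X_V$ and the loops in it. It is invariant under translations, and a dilation by any $t>0$ multiplies it by $t^\alpha$. This gives IV--VI. It also gives $\Fm^\delta=\delta^\alpha\Fm$, so $\alpha\in[\ddbl,\dsle]$ by Theorem~\ref{thm:holder}(c).
\end{proof}

\section{The \texorpdfstring{\cle{}}{CLE} Brownian motion}\label{sec:bm}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
A resistance form that induces the topology of $X$ is a regular Dirichlet form on $L^2(\mu)$. It corresponds to a $\mu$-symmetric Hunt process with infinite lifetime, which is determined from every starting point because points have positive capacity \cite[Section~9]{Kig12}. This process is a diffusion if and only if the form is local \cite[Theorem~4.3.4]{CF12}.

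The Dirichlet form of the process killed on leaving $U$ is the restriction of $\CE$ to the functions that vanish outside $U$ \cite[Theorem~3.3.8]{CF12}. This restriction and $\CE|_U$ determine each other. In one direction, every member of $\CF^V$, for a region $V$ in $U$, extends to a function supported in $U$, and its energy measure is computed from the restricted form. In the other, the functions with compact support in $U$ form a core, and their energies are computed by II from a fine partition.

Since $\mu$ is locally determined and translation invariant, the killed processes are locally determined and translation invariant if and only if the forms $\CE|_U$ are. A dilation by $\lambda$ multiplies $\mu$ by $\lambda^{\dcle}$. So it multiplies energies by $\lambda^{-\alpha}$ if and only if it multiplies time by $\lambda^{\dcle+\alpha}$. Properties II and III hold for every local form, by Lemma~\ref{lem:restrict}.

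Hence \cle{} Brownian motions correspond bijectively to \cle{} resistance forms. Multiplying the form by a constant is a linear time change, so the theorem follows from Theorem~\ref{thm:form}.
\end{proof}

\end{document}
```

Correction to the source above: in the lower bound in the proof of Proposition 3.6 (label `prop:goodscheme`), `\ref{co:dummy}` should read `\ref{cor:cuts}` (Corollary 3.4).
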